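\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dG}{d\Gamma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Nearly dark ground states and an $N^{1/3}$ energy law\\ for spinful Fermi gases in optical cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact leading correction to the ground-state energy of $N$ one-dimensional spin-$1/2$ fermions with a repulsive cavity-mediated spin exchange of strength $g$, a system predicted to be superfluid. At any fixed $g>0$ the correction is $cN^{1/3}$, with an explicit coefficient that does not depend on $g$. The gas becomes nearly dark to the cavity by developing a spin polarization of order $N^{2/3}$, which we compute. We also obtain the full crossover, at $g\sim N^{-1/3}$, to the random-phase behavior $\sqrt{gN}$. As a consequence, neither pair condensation nor extensive density or spin order occurs. The results follow from matching upper and lower bounds on the many-body Hamiltonian.
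\end{abstract}
\maketitle

\section{Introduction}

Photons shared by all the atoms in an optical resonator generate interactions of infinite range and adjustable sign~\cite{Review}. Self-organization of degenerate fermions has been observed in this setting~\cite{Zhang,Helson}, and so has collective spin exchange~\cite{Norcia}. Colella, Citro, Barsanti, Rossini, and Chiofalo~\cite{Colella} introduced a one-dimensional (1D) model in which such an exchange, of strength $g$, is coupled to atomic motion. Using mean-field (MF) theory, exact diagonalization of up to twelve atoms, and bosonization, they proposed spin-density-wave (SDW) and atomic-density-wave (ADW) ordering, together with a superfluid (SF) for $g>0$. Subsequent work examined the structure of this fluid~\cite{Colella2} and antiferromagnetic self-ordering in a ring cavity~\cite{Colella3}.

The repulsive side has remained the harder one, because no classical cavity field forms there. For a cavity coupled to the density, MF theory predicts pairing~\cite{Frank}, and Monte Carlo results are available in 1D~\cite{QMC}. For localized spins with collective antiferromagnetic exchange, Mann \emph{et al.}~\cite{Mann} found squeezed variational states with an energy cost of order $\sqrt N$. Rigorous approaches include the approximating-Hamiltonian method, which gives the extensive energy for couplings of order $1/N$~\cite{Bru}, and proofs of the random-phase approximation (RPA) for density interactions at or near mean-field scaling~\cite{BNPSS,CHN}. To our knowledge, the large-$N$ ground state of the model of Ref.~\cite{Colella} at fixed $g>0$ has not been determined.

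Here we solve this problem to leading order, and find that both MF theory and the RPA about the unpolarized gas give the wrong power of $N$. The collective spin-flip operator does not commute with its adjoint. A weak longitudinal polarization increases the commutator, and so lowers the kinetic cost of decoupling from the cavity. The optimal polarization is of order $N^{2/3}$, and the energy exceeds that of the ideal gas by $cN^{1/3}$. This is too little to support the SF phase, or extensive ADW or SDW order.

Section~\ref{sec:model} defines the model. Section~\ref{sec:MF} shows why MF theory fails, gives a heuristic picture, and states the energy formula. Section~\ref{sec:proof} proves it. Section~\ref{sec:structure} derives the magnetic and pairing properties, and Sec.~\ref{sec:end} discusses experimental scales and limitations.

\section{Model}\label{sec:model}

We consider an even number $N$ of fermions in a periodic box of length $\ell$, and set $\hbar=2m=1$. After elimination of the photons, the Hamiltonian is
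\begin{equation}
H=K+g\sum_{a=1}^{r}A_a^\dagger A_a,\qquad
K=\sum_{k,\sigma}k^2c^\dagger_{k\sigma}c_{k\sigma},\qquad
A_a=\int dx\,f_a(x)\,\hat\Psi_\uparrow^\dagger(x)\hat\Psi_\downarrow(x).
\label{H}
\end{equation}
The \emph{linear cavity} has $r=1$ and $f_1=\cos k_Lx$. This is Eq.~(1) of Ref.~\cite{Colella}, with the same operator ordering. The \emph{ring cavity} has $r=2$, $f_1=\sqrt2\cos k_Lx$, and $f_2=\sqrt2\sin k_Lx$. This is the momentum-conserving Hamiltonian diagonalized in that work. The spatial mean of $f_af_b$ is $\nu\delta_{ab}$, with $\nu=1/2$ and $\nu=1$ respectively.

We let $N\to\infty$ with $k_L$ fixed and $k_L\ell/2\pi$ an integer. The Fermi momentum $k_F=\pi N/2\ell$ tends to a positive limit, which for the linear cavity must differ from $k_L$. The nested case $k_L=2k_F$ of Ref.~\cite{Colella} is included. The coupling $g\ge0$ may depend on $N$, and is bounded by some fixed power of $N$. We denote by $E$ the ground-state energy, by $E_0$ its value at $g=0$, and set $E_F=k_F^2$. The symbols $\lesssim$ and $\asymp$ mean inequality and equality up to $N$-independent factors.

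We write $\dG(o)$ for the second quantization of a one-body operator $o$, so that $K=\dG(\hat p^2)$ and $A_a=\dG(f_a\sigma^+)$. The operator, trace, and Hilbert--Schmidt norms are $\|o\|$, $\|o\|_1$, and $\|o\|_2$. The magnetization $S^z=(N_\uparrow-N_\downarrow)/2$ is conserved, with eigenvalue $M$. A central role is played by
\begin{equation}
Z=\frac1r\sum_a[A_a,A_a^\dagger]=2\nu S^z+Y .
\label{Z}
\end{equation}
For the ring cavity $Y=0$. For the linear cavity $Y=\dG(\mathsf y)$ with $\mathsf y=\frac12\cos(2k_Lx)\sigma^z$, which is the amplitude of a longitudinal SDW. Our results involve four constants,
\begin{equation}
D=\nu k_L^2N,\qquad \chi_0=\frac{N}{8E_F},\qquad
\chi_2=\frac{N}{32k_Lk_F}\ln\left|\frac{k_L+k_F}{k_L-k_F}\right|,\qquad
b=\nu\min\Big(1,\frac{k_L}{2k_F}\Big).
\end{equation}

Let $P_M$ project on the Fermi sea $-k_\sigma<k\le k_\sigma$, where $k_{\uparrow,\downarrow}=\pi(N/2\pm M)/\ell$, and let $P^\perp=1-P$ for any projector $P$. Summing $k^2$ over the sea gives
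\begin{equation}
\Tr(\hat p^2P_M)=E_0+\frac{M^2}{2\chi_0}+O(1/N).
\label{Pauli}
\end{equation}
We label modes by $i=(k,\sigma)$, using $p$ for empty modes and $h$ for filled ones. With $d_p=c_p$, $d_h=c_h^\dagger$, and $\xi_i=|k^2-k_\sigma^2|$, define
\begin{equation}
T=\sum_i\xi_i\,d_i^\dagger d_i,\qquad \cN=\sum_i d_i^\dagger d_i .
\end{equation}
In the sector $S^z=M$ one has $K=\Tr(\hat p^2P_M)+T$. For the unpolarized sea, $\av K=E_0+\av T$ in every state of mean particle number $N$. If $|M|\le N/4$, at most $CN\xi+4$ modes have $\xi_i\le\xi$. The exclusion principle therefore gives
\begin{equation}
\cN^2\lesssim NT+1 .
\label{number}
\end{equation}

\section{Mean-field and collective-mode treatment}\label{sec:MF}

At fixed $g>0$, every Hartree--Fock--Bogoliubov state has an extensive excess energy. To see this, take such a state with mean particle number $N$, density matrix $\gamma$, and pairing matrix $\alpha$, and suppose that $\av K-E_0=o(N)$. From $\gamma^2+\alpha\alpha^\dagger\le\gamma$ and Eq.~\eqref{number},
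\[
\|\gamma-P_0\|_2^2+\|\alpha\|_2^2\le\av\cN=o(N).
\]
Put $v=f_a\sigma^+$. Counting plane waves gives $\|P_0^\perp vP_0\|_2^2=bN/2$. By Wick's theorem,
\begin{equation}
\av{A_a^\dagger A_a}\ge\Tr[v^\dagger(1-\gamma)v\gamma]-C\|\alpha\|_2^2
\ge\|(1-\gamma)v\gamma\|_2^2-o(N)=\frac{bN}{2}-o(N).
\end{equation}
Thus either the kinetic or the interaction energy is extensive.

Correlated states do much better. For one mode and a normalized state $\psi$, set $z=\av{[A,A^\dagger]}$ and $s=(\|A\psi\|+\|A^\dagger\psi\|)^2$. Then, identically,
\begin{equation}
\av{A^\dagger A}=\frac{(s-z)^2}{4s}.
\label{identity}
\end{equation}
Heuristically, $A$ is a collective coordinate of width $\sqrt s$, whose inverse mass is set by the $f$-sum $D$. Confining it should cost a kinetic energy $D/s$. This suggests the energy per mode
\begin{equation}
W(z)=\min_{s>0}\left[\frac Ds+g\frac{(s-z)^2}{4s}\right]
=\sqrt{gD+\frac{g^2z^2}{4}}-\frac{gz}{2}=\frac{2D}{s(z)+z},
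\qquad s(z)=\sqrt{z^2+\frac{4D}{g}},
\label{W}
\end{equation}
where $s(z)$ is the minimizer. The function $W$ is convex and decreasing, and $W(0)=\sqrt{gD}$ is the zero-point energy of the RPA collective mode. Adding the linear-response cost of $M$ and of $y=\av Y$ gives
\begin{equation}
\mathcal F(M,y)=\frac{M^2}{2\chi_0}+\frac{y^2}{2\chi_2}+rW(2\nu M+y),
\label{F}
\end{equation}
with $y$ omitted for the ring cavity.

We treat three cases: the linear cavity with $M$ free, the linear cavity restricted to $M=0$, and the ring cavity with $M$ free. Let $(M_*,y_*)$ be the minimizer of $\mathcal F$ over real arguments in each case. The minimum is
\begin{equation}
\cE=r\min_z\left[W(z)+\frac{z^2}{2\chi}\right],
\qquad \chi=\chi_0+\chi_2,\quad \chi_2,\quad 8\chi_0\quad\text{respectively}.
\label{calE}
\end{equation}
Our main result is that this picture is asymptotically exact. \emph{In all three cases, whenever $gN\to\infty$,}
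\begin{equation}
E-E_0=[1+o(1)]\,\cE .
\label{main}
\end{equation}
The proof in Sec.~\ref{sec:proof} does not rely on the heuristic argument.

Since $W'=-W/s$, the optimal $z_*=2\nu M_*+y_*>0$ and $s_*=s(z_*)$ satisfy
\begin{equation}
z_*s_*(s_*+z_*)=2D\chi .
\label{stat}
\end{equation}
The crossover occurs at $g_c=(D/\chi^2)^{1/3}\asymp N^{-1/3}$. For $g\ll g_c$ one finds $\cE\simeq r\sqrt{gD}$. For $g\gg g_c$, and in particular at any fixed $g>0$,
\begin{equation}
s_*\simeq z_*\simeq(D\chi)^{1/3}\asymp N^{2/3},\qquad
\cE\simeq\frac{3r}{2}\Big(\frac{D^2}{\chi}\Big)^{1/3}\asymp N^{1/3}.
\label{dark}
\end{equation}
Uniformly across the crossover, Eq.~\eqref{stat} gives
\begin{equation}
\cE\asymp\min(\sqrt{gN},N^{1/3}),\qquad s_*\asymp N/\cE,\qquad z_*\asymp\cE^2 .
\label{scales}
\end{equation}

\section{Combined variational and sum-rule analysis}\label{sec:proof}

We first construct a state with the energy~\eqref{main}, and then show that no state does better. The construction is a superposition of Slater determinants, in the spirit of Peierls--Yoccoz projection~\cite{PY}.

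\medskip\noindent\emph{Reference determinant.}
For the linear cavity and $M=o(N)$, define the particle--hole kernel $\kappa^0_{ph}=\mathsf y_{ph}/(\xi_p+\xi_h)$. Its nonzero entries connect equal spins and momenta differing by $\pm2k_L$. They have $\mathsf y_{ph}=\pm1/4$ and $\xi_p+\xi_h\ge4k_L|k_L-k_\sigma|$, so $\|\kappa^0\|\lesssim1$. A Riemann sum gives
\begin{equation}
D_0\equiv\sum_{p,h}\frac{|\mathsf y_{ph}|^2}{\xi_p+\xi_h}
=\frac{\ell}{8\pi}\int_{\max(-k_F,\,k_F-2k_L)}^{k_F}\frac{dk}{4k_L(k+k_L)}+o(N)
=\frac{\chi_2}{2}+o(N).
\label{D0}
\end{equation}
Let $\Phi$ be the normalized determinant with projector $P=UP_MU^\dagger$, where $U=\exp[\theta(\kappa^0-\kappa^{0\dagger})]$. For the ring cavity take $U=1$ and $\theta=0$. The projector $P$ commutes with $\sigma^z$ and involves only bounded momenta. Taylor expansion yields
\begin{equation}
\av Y_\Phi=2\theta D_0+O(N\theta^2),\qquad
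\av K_\Phi=\Tr(\hat p^2P_M)+\theta^2D_0+O(N|\theta|^3).
\label{ref}
\end{equation}
We introduce a parameter $s$ and assume, for some fixed $\delta>0$, that
\begin{equation}
N^{1/2+3\delta}\lesssim s\ll N,\qquad |M|\lesssim N^{2/3},\qquad
|\theta|\lesssim\min(N^{-1/3},s^{-1/2}).
\label{cond}
\end{equation}
Then $z\equiv\av Z_\Phi=O(N^{2/3})$, and $\|P-P_0\|_2^2\le\|P-P_0\|_1=o(N)$.

\medskip\noindent\emph{Trial state.}
For $\lambda\in\mathbb C^r$ let $F_\lambda=\sum_a\lambda_af_a$, and define
\begin{equation}
\Phi_\lambda=e^{-\sum_a\bar\lambda_aA_a}\,e^{\sum_a\lambda_aA_a^\dagger}\,\Phi,\qquad
G_\lambda=e^{-\bar F_\lambda\sigma^+}e^{F_\lambda\sigma^-}
=\begin{pmatrix}1-|F_\lambda|^2&-\bar F_\lambda\\ F_\lambda&1\end{pmatrix}.
\end{equation}
The vector $\Phi_\lambda$ is the determinant obtained by multiplying each orbital of $\Phi$ by $G_\lambda(x)$. Its projector is $P_\lambda=G_\lambda P(PG_\lambda^\dagger G_\lambda P)^{-1}PG_\lambda^\dagger$, and we set $\varphi_\lambda=\Phi_\lambda/\|\Phi_\lambda\|$. Since the $A_a$ commute with each other, the chosen ordering gives the exact relation
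\begin{equation}
A_a\Phi_\lambda=-\partial\Phi_\lambda/\partial\bar\lambda_a .
\label{dbar}
\end{equation}
Let $\rho=N^{-1/4-\delta}$, and let $\zeta$ be a smooth cutoff equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The trial state is
\begin{equation}
\Psi=\int d^{2r}\lambda\;\zeta(|\lambda|/\rho)\,e^{-(s-z)|\lambda|^2/2}\,\Phi_\lambda .
\label{trial}
\end{equation}
It has $S^z=M$, because the weight is invariant under a common phase rotation of the $\lambda_a$.

\medskip\noindent\emph{Overlaps.}
The following estimates are uniform for $|\lambda|,|\mu|\le\rho$. Put $\Delta=F_\lambda-F_\mu$ and $\omega=\Delta\sigma^--\bar\Delta\sigma^+$. In both geometries,
\begin{equation}
\Tr(P\bar F_\lambda F_\mu\sigma^z)=z\,\bar\lambda\cdot\mu,\qquad
\|P^\perp\omega P\|_2^2=[b+o(1)]N|\lambda-\mu|^2 .
\label{two}
\end{equation}
The first relation is the definition of $z$ for the linear cavity, and follows from the uniform spin density for the ring. The second follows on replacing $P$ by $P_0$ and counting plane waves.

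We have $\av{\Phi_\mu|\Phi_\lambda}=\det(1+PXP)$, where
\begin{equation}
X=G_\mu^\dagger G_\lambda-1=
\begin{pmatrix}
-|\Delta|^2-\bar F_\lambda F_\mu+|F_\lambda F_\mu|^2&\ -\bar\Delta+|F_\mu|^2\bar F_\lambda\\
\Delta+|F_\lambda|^2F_\mu&\ \bar F_\lambda F_\mu
\end{pmatrix}.
\end{equation}
Suppose first that $\sqrt N|\lambda-\mu|$ is bounded. Then $\|\omega\|\lesssim N^{-1/2}$ and $\|X-\omega\|\lesssim\rho^2=o(N^{-1/2})$. Only the spin-diagonal entries contribute to $\Tr PX$, and $N\rho^4\to0$. Hence
\begin{align}
\ln\av{\Phi_\mu|\Phi_\lambda}&=\Tr PX-\tfrac12\Tr(PXP)^2+O(N^{-1/2})\nonumber\\
&=-z\,\bar\lambda\cdot\mu-\tfrac12\|\omega P\|_2^2+\tfrac12\|P\omega P\|_2^2+o(1).
\end{align}
Using Eq.~\eqref{two} and $z\rho N^{-1/2}\to0$, we obtain
\begin{equation}
\|\Phi_\lambda\|^2=e^{-z|\lambda|^2+o(1)},\qquad
\av{\varphi_\mu|\varphi_\lambda}=e^{-bN|\lambda-\mu|^2/2+o(1)} .
\label{local}
\end{equation}

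For arbitrary separations we use $P_\lambda^\perp G_\lambda P=0$, $\|P_\lambda-P\|\lesssim\rho$, and $\|G_\lambda-G_\mu-\omega\|\lesssim\rho|\lambda-\mu|$. Together with Eq.~\eqref{two}, these imply
\[
\|G_\mu\|\,\|P_\lambda^\perp P_\mu\|_2\ge\|P_\lambda^\perp(G_\mu-G_\lambda)P\|_2\gtrsim\sqrt N|\lambda-\mu| .
\]
The operator $n_\lambda=\dG(P_\lambda^\perp)$ counts the particles outside $\varphi_\lambda$, and
\[
\av{\varphi_\mu|e^{-n_\lambda}|\varphi_\mu}=\det[1-(1-e^{-1})P_\mu P_\lambda^\perp P_\mu]\le e^{-\|P_\lambda^\perp P_\mu\|_2^2/2}.
\]
By the Schwarz inequality, every vector $\eta$ in the subspace $n_\lambda\le1$ therefore satisfies
\begin{equation}
|\av{\varphi_\mu|\eta}|\lesssim e^{-c_1N|\lambda-\mu|^2}\|\eta\|,\qquad c_1>0 .
\label{decay}
\end{equation}

By Eq.~\eqref{local}, $\Psi=\int u(\lambda)\varphi_\lambda\,d^{2r}\lambda$ with $u=[1+o(1)]\,\zeta\,e^{-s|\lambda|^2/2}$. For a polynomial $q$ in $v,\bar v\in\mathbb C^r$, let $I[q]=\int q(\sqrt s\lambda)u(\lambda)\varphi_\lambda\,d^{2r}\lambda$. In $\av{I[q_1]|I[q_2]}$, substitute $\lambda=v/\sqrt s$ and $\mu=\lambda+v'/\sqrt N$. Since $s/N\to0$, Eq.~\eqref{local} gives the pointwise limit of the integrand, and Eq.~\eqref{decay} gives an integrable majorant. Thus
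\begin{equation}
\av{I[q_1]|I[q_2]}=\Big(\frac{2\pi}{bNs}\Big)^{r}\left[\int d^{2r}v\;\overline{q_1}\,q_2\,e^{-|v|^2}+o(1)\right].
\label{gauss}
\end{equation}
In particular $\|\Psi\|^2\asymp(Ns)^{-r}$.

\medskip\noindent\emph{Upper bound.}
Equation~\eqref{dbar} and an integration by parts give
\[
A_a\Psi=-\frac{s-z}{2\sqrt s}\,I[v_a]+\text{(term containing $\zeta'$)}.
\]
The last term is supported on $|\lambda|\ge\rho/2$. Since $s\rho^2\gtrsim N^\delta$, its norm is smaller than any inverse power of $N$. As $g$ is polynomially bounded, Eq.~\eqref{gauss} yields
\begin{equation}
g\,\frac{\|A_a\Psi\|^2}{\|\Psi\|^2}=[1+o(1)]\,g\frac{(s-z)^2}{4s}+o(1).
\label{upint}
\end{equation}

For the kinetic energy, abbreviate $G=G_\lambda$ and $F=F_\lambda$, and let
\[
L=G^{-1}\hat p^2G=\hat p^2-2iG^{-1}G'\hat p-G^{-1}G'',\qquad \beta=P^\perp LP .
\]
From $\dG(L)\Phi=\Tr(PL)\Phi+\dG(\beta)\Phi$ we get
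\begin{equation}
K\varphi_\lambda=\Tr(PL)\,\varphi_\lambda+\eta_\lambda,\qquad \eta_\lambda=\dG(G\beta G^{-1})\varphi_\lambda .
\end{equation}
Because $F''=-k_L^2F$, the spin-diagonal part of $L-\hat p^2$ is exactly
\[
k_L^2|F|^2+\tfrac12(|F|^2)''(1+\sigma^z)+2iF\bar F'\sigma^z\hat p .
\]
Its trace against $P_0$ is $D|\lambda|^2$, since the second term is a total derivative and the third has zero spin trace. On bounded momenta its norm is $O(|\lambda|^2)$. Therefore $\Tr(PL)=\av K_\Phi+[D+o(N)]|\lambda|^2$.

The vector $\eta_\lambda$ lies in the subspace $n_\lambda\le1$. Its component orthogonal to $\varphi_\lambda$ has norm $\lesssim\|\beta\|_2$. Its component along $\varphi_\lambda$ is
\[
\Tr(P_\lambda G\beta G^{-1})=\Tr[(PG^\dagger GP)^{-1}P(G^\dagger G-1)\beta]=O(\sqrt N\rho^2\|\beta\|_2).
\]
Hence $\|\eta_\lambda\|\lesssim\|\beta\|_2\lesssim\sqrt N(|\theta|+|\lambda|)\lesssim\sqrt{N/s}\,(1+\sqrt s|\lambda|)$.

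In $\av{\Psi|K|\Psi}/\|\Psi\|^2$, the term $D|\lambda|^2$ contributes $[1+o(1)]rD/s$ by Eq.~\eqref{gauss}. By Eq.~\eqref{decay}, the two remainders contribute $o(N/s)$ and $O(\sqrt{N/s})$. Adding Eq.~\eqref{upint}, we have shown that under the conditions~\eqref{cond}
\begin{equation}
\frac{\av{\Psi|H|\Psi}}{\|\Psi\|^2}=\av K_\Phi+[1+o(1)]\,r\left[\frac Ds+g\frac{(s-z)^2}{4s}\right].
\label{upper}
\end{equation}

Now take $M$ to be the integer nearest to $M_*$ and, for the linear cavity, $\theta=y_*/\chi_2$. Then $z=[1+o(1)]z_*$. Choose $s=s(z)$, using the exact value of $z$ in $\Phi$. By Eq.~\eqref{scales}, the conditions~\eqref{cond} hold with $\delta=1/18$. The last form of Eq.~\eqref{W} gives $W(z)=[1+o(1)]W(z_*)$. Equations~\eqref{Pauli}, \eqref{D0}, \eqref{ref}, and \eqref{upper} then prove $E-E_0\le[1+o(1)]\cE$.

\medskip\noindent\emph{Lower bound.}
Let $\Lambda\to\infty$ be an energy scale with $gN^{1/3}\lesssim\Lambda\lesssim N^{1/2}$. We claim that every normalized $\psi$ with $S^z=M$ and $\av H_\psi-E_0\lesssim\Lambda$ satisfies
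\begin{equation}
\av H_\psi-E_0\ge\mathcal F(M,y)-o(\Lambda)\qquad\text{for some }y=\av Y_\psi+o(\sqrt{N\Lambda}).
\label{lower}
\end{equation}
From now on $P=P_M$. By Eq.~\eqref{Pauli}, $|M|\lesssim\sqrt{N\Lambda}=o(N)$ and $\av T_\psi\lesssim\Lambda$.

For a particle--hole kernel $\kappa$, put $B^\dagger(\kappa)=\sum_{p,h}\kappa_{ph}d_p^\dagger d_h^\dagger$. Any bounded one-body operator decomposes as
\begin{equation}
\dG(o)=\Tr(Po)+B^\dagger(P^\perp oP)+B(P^\perp o^\dagger P)+R(o),
\label{split}
\end{equation}
where $R$ collects the $d^\dagger d$ terms. We use the standard bounds (see, e.g., Ref.~\cite{BPS})
\begin{equation}
\|R(o)\psi\|\le\|o\|\,\|\cN\psi\|,\qquad
\|B(\kappa)\psi\|\le\|\kappa\|_2\|\cN^{1/2}\psi\|,\qquad
[B(\kappa),B^\dagger(\kappa)]\le\|\kappa\|_2^2 .
\label{standard}
\end{equation}
The last one holds because the commutator equals $\dG(\kappa^\dagger\kappa-\kappa\kappa^\dagger)$.

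We first remove the highly excited part of $\psi$, a device familiar from Bose gases~\cite{LS}. Let $\epsilon=N^{-1/12}$. Let $\Theta(n)$ equal $1$ for $n\le\epsilon N/2$, vanish for $n\ge\epsilon N$, and be linear in between. Define $\phi=\Theta(\cN)\psi/\|\Theta(\cN)\psi\|$. By Eq.~\eqref{number}, the probability in $\psi$ of $\cN>\epsilon N/2-2$ is $O(\Lambda/\epsilon^2N)=o(1)$.

The operator $T$ commutes with $\cN$. The three operator terms in Eq.~\eqref{split} have norm $O(N)$ and change $\cN$ by $\pm2$ or $0$, so $\|[A_a,\Theta(\cN)]\|\lesssim1/\epsilon$. Likewise, $Y-\Theta Y\Theta$ has norm $O(N)$ and is supported on $\cN>\epsilon N/2-2$. Since $g/\epsilon^2=o(\Lambda)$, we find
\begin{equation}
\av H_\phi\le\av H_\psi+o(\Lambda),\qquad
y\equiv\av Y_\phi=\av Y_\psi+O(\Lambda/\epsilon^2),
\end{equation}
and $\Lambda/\epsilon^2=o(\sqrt{N\Lambda})$. It remains to bound the energy of $\phi$, on which $\cN\le\epsilon N$.

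\medskip\noindent\emph{Additivity of the kinetic costs.}
Write $\tilde\kappa_{ph}=(\xi_p+\xi_h)\kappa_{ph}$. We use the kernels $\kappa^{a\pm}=P^\perp f_a\sigma^\pm P$ and, for the linear cavity, $\kappa^0$. All these $\kappa^\alpha$ and $\tilde\kappa^\alpha$ have bounded operator norm and involve only bounded momenta. They obey
\begin{equation}
\sum_{p,h}(\xi_p+\xi_h)\,\bar\kappa^\alpha_{ph}\kappa^\beta_{ph}=D_\alpha\delta_{\alpha\beta}+O(1),\qquad D_{a\pm}=\frac D2+o(N),
\label{gram}
\end{equation}
with $D_0$ as in Eq.~\eqref{D0}. Indeed, kernels with different spin transfer have disjoint supports. The cosine--sine cross terms cancel under $k\to-k$, up to one boundary mode per spin. At $M=0$ the value of $D_{a\pm}$ is the $f$-sum rule, $\frac12\Tr(P_0f_a'^2)=D/2$, and polarizing the sea changes it by $O(|M|)$.

We now prove a Bessel-type inequality with a sharp constant,
\begin{equation}
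\sum_\alpha t_\alpha\le(1+C\epsilon)\av T_\phi,\qquad t_\alpha\equiv\|B(\tilde\kappa^\alpha)\phi\|^2/D_\alpha .
\label{bessel}
\end{equation}
The argument is a simple form of the completion of squares in Ref.~\cite{CHN}. Extend each kernel antisymmetrically, $\kappa_{hp}=-\kappa_{ph}$, and let $b_i^\alpha=\sum_j\bar\kappa^\alpha_{ij}d_j$. Then $B(\tilde\kappa^\alpha)=\sum_i\xi_ib_i^\alpha d_i$. With $\phi_\alpha=B(\tilde\kappa^\alpha)\phi/D_\alpha$, the Schwarz inequality gives
\[
\Big(\sum_\alpha t_\alpha\Big)^2
=\Big|\sum_i\xi_i\Big\langle\sum_\alpha b_i^{\alpha\dagger}\phi_\alpha\Big|d_i\phi\Big\rangle\Big|^2
\le\av T_\phi\sum_{\alpha,\beta}\Big\langle\phi_\alpha\Big|\sum_i\xi_i\,b_i^\alpha b_i^{\beta\dagger}\Big|\phi_\beta\Big\rangle .
\]
Write $b_i^\alpha b_i^{\beta\dagger}=\{b_i^\alpha,b_i^{\beta\dagger}\}-b_i^{\beta\dagger}b_i^\alpha$. The anticommutators sum to the left side of Eq.~\eqref{gram}. The remainder is a $d^\dagger d$ operator with a kernel of bounded norm, so it is $O(\epsilon N)$ on the $\phi_\beta$. Since $D_\alpha\asymp N$, the last sum is at most
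\[
(1+C\epsilon)\sum_\alpha D_\alpha\|\phi_\alpha\|^2=(1+C\epsilon)\sum_\alpha t_\alpha .
\]
This proves Eq.~\eqref{bessel}. In particular, each $t_\alpha\lesssim\Lambda$.

\medskip\noindent\emph{Longitudinal cost.}
For the linear cavity, Eq.~\eqref{split} reads $Y=B^\dagger(\tilde\kappa^0)+B(\tilde\kappa^0)+R(\mathsf y)$. Each term $d_i^\dagger d_j$ of $R(\mathsf y)$ transfers momentum $\pm2k_L$. As $k_L\ne k_F$, one of its two modes has $\xi$ bounded below by a positive constant. The Schwarz inequality gives $|\av{R(\mathsf y)}_\phi|\lesssim(\av\cN_\phi\av T_\phi)^{1/2}=o(\sqrt{N\Lambda})$. Hence $|y|\le2\sqrt{D_0t_0}+o(\sqrt{N\Lambda})$, so that
\begin{equation}
t_0\ge\frac{y^2}{2\chi_2}-o(\Lambda).
\label{long}
\end{equation}

\medskip\noindent\emph{Transverse cost.}
We combine the sum rule with an uncertainty relation, as in Ref.~\cite{PS}. Define the spin current $J_a=B^\dagger(\tilde\kappa^{a+})-B(\tilde\kappa^{a-})$. The commutator $[J_a^\dagger,A_a]$ is the second quantization of a bounded operator, and its Fermi-sea expectation is $D_{a+}+D_{a-}$. By Eqs.~\eqref{split} and \eqref{standard}, its expectation in $\phi$ differs from this by $O(\sqrt\epsilon N)$. Therefore
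\begin{equation}
D-o(N)\le\|J_a\phi\|\,\|A_a\phi\|+\|J_a^\dagger\phi\|\,\|A_a^\dagger\phi\| .
\label{uncert}
\end{equation}
Put $t_a=t_{a+}+t_{a-}$. By the last bound in Eq.~\eqref{standard}, both $\|J_a\phi\|$ and $\|J_a^\dagger\phi\|$ are at most
\[
\sqrt{D_{a+}t_{a+}}+\sqrt{D_{a-}t_{a-}}+C\sqrt N\le[1+o(1)]\sqrt D\,(\sqrt{t_a}+C').
\]
With $s_a=(\|A_a\phi\|+\|A_a^\dagger\phi\|)^2$, Eq.~\eqref{uncert} thus gives $D/s_a\le t_a+o(\Lambda)$. No small denominator has appeared, so this holds also at $k_L=2k_F$. Setting $z_a=\av{[A_a,A_a^\dagger]}_\phi$ and using Eqs.~\eqref{identity} and \eqref{W}, we find
\begin{equation}
t_a+g\|A_a\phi\|^2\ge W(z_a)-o(\Lambda).
\label{trans}
\end{equation}
By convexity and Eq.~\eqref{Z}, $\sum_aW(z_a)\ge rW(2\nu M+y)$. Equations~\eqref{Pauli}, \eqref{bessel}, \eqref{long}, and \eqref{trans} now add up to the claim~\eqref{lower}.

To finish, take a ground state of definite $M$. Replacing $g$ by $g'=\min(g,1)$ can only lower its energy. By Eq.~\eqref{dark}, this replacement changes $\cE$, $M_*$, and $y_*$ only by factors $1+o(1)$. The upper bound and Eq.~\eqref{scales} allow us to apply Eq.~\eqref{lower} at coupling $g'$ with $\Lambda=\cE$. We obtain $E-E_0\ge[1-o(1)]\cE$, which completes the proof of Eq.~\eqref{main}.

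\section{Structure of the quantum fluid}\label{sec:structure}

\noindent\emph{Polarization.}
Since $W$ is convex, $\mathcal F(M,y)-\cE\gtrsim[(M-M_*)^2+(y-y_*)^2]/N$. Comparing Eq.~\eqref{lower}, at coupling $g'$, with Eq.~\eqref{main} shows that every ground state has
\begin{equation}
M=M_*+o(\sqrt{N\cE}),\qquad \av Y=y_*+o(\sqrt{N\cE}).
\label{pol}
\end{equation}
For $g\gtrsim g_c$ the errors are $o(N^{2/3})$, while $z_*\asymp N^{2/3}$. In the linear cavity with $M$ free, $z_*$ is shared between $M_*$ and $y_*$ in the ratio $\chi_0:\chi_2$. At $M=0$ it is carried entirely by the longitudinal SDW, whose wave vector is $2k_L$. In the ring cavity $M_*=z_*/2$. Table~\ref{tab} lists the values for the nested case.

\begin{table}[h]
\caption{Large-$N$ limits at $k_L=2k_F$ and any fixed $g>0$, from Eqs.~\eqref{main}, \eqref{dark}, and \eqref{pol}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
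 & $(E-E_0)/(E_FN^{1/3})$ & $M/N^{2/3}$ & $\av Y/N^{2/3}$\\ \hline
Linear, $M$ free & $6\,[4/(8+\ln3)]^{1/3}\approx4.56$ & $0.578$ & $0.079$\\
Linear, $M=0$ & $6\,(4/\ln3)^{1/3}\approx9.23$ & $0$ & $0.325$\\
Ring, $M$ free & $6\cdot2^{1/3}\approx7.56$ & $0.794$ & --
\end{tabular}
\end{ruledtabular}
\end{table}

\noindent\emph{Darkness.}
Let $g\gg g_c$. Using the ground state as a trial state at coupling $g/2$ gives
\begin{equation}
g\sum_a\av{A_a^\dagger A_a}\le2[E(g)-E(g/2)]=o(N^{1/3}).
\end{equation}
To leading order the excess energy is thus purely kinetic. The light scattered into the cavity is proportional to $\sum_a\av{A_a^\dagger A_a}$, which is $rbN/2$ in the Fermi sea. In this sense the gas is nearly dark; exactly dark states of inhomogeneous collective spin operators are familiar from central-spin models~\cite{Villazon}. By Eqs.~\eqref{Z} and \eqref{pol},
\begin{equation}
\frac1r\sum_a\av{A_a^\dagger A_a+A_aA_a^\dagger}=[1+o(1)](D\chi)^{1/3}.
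\end{equation}
The ideal-gas value is $bN$. The transverse spin fluctuations in the cavity modes are therefore squeezed by a factor of order $N^{-1/3}$.

\medskip\noindent\emph{Absence of extensive order.}
We now refer $T$ and $\cN$ to the unpolarized sea $P_0$, and put $\tau=\av T+1$ in a ground state $\psi$. Since $E$ increases with $g$, Eq.~\eqref{main} gives $\tau\lesssim N^{1/3}$ for all the couplings of Sec.~\ref{sec:model}, including bounded $gN$. By Eq.~\eqref{number}, $\av{\cN^2}\lesssim N\tau$. There are three consequences.

First, take any one-body operator with $\|o\|\le1$. At most four modes have $\xi_i=0$, and the others satisfy $\sum_i1/\xi_i\lesssim N\ln N$. For $\|\kappa\|\le1$, therefore, $\|B(\kappa)\psi\|\le\sum_p\|d_p\psi\|\lesssim\sqrt{N\tau\ln N}$. Equations~\eqref{split} and \eqref{standard} yield
\begin{equation}
\|[\dG(o)-\Tr(P_0o)]\psi\|^2\lesssim N\tau\ln N\lesssim N^{4/3}\ln N .
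\end{equation}
Extensive ADW or SDW order, at any wave vector, would require order $N^2$. The example $o=\mathsf y$ shows that the exponent $4/3$ is optimal.

Second, let $\Pi=\sum_{ij}w_{ij}c_ic_j$ with $\sum_{ij}|w_{ij}|^2=1$. Each of its $dd$, $d^\dagger d$, and $d^\dagger d^\dagger$ parts, applied to $\psi$, has norm $\lesssim\|(\cN+1)^{1/2}\psi\|$~\cite{BPS}. Hence
\begin{equation}
\av{\Pi^\dagger\Pi}\lesssim\sqrt{N\tau}\lesssim N^{2/3}.
\end{equation}
This bounds the largest eigenvalue of the two-body density matrix. By Yang's criterion~\cite{Yang} there is no pair condensate, whether singlet or triplet, at any center-of-mass momentum.

Third, algebraically enhanced pairing is also absent in the thermodynamic limit. Consider a product $O_x$ of a fixed number of field operators, each smeared with a fixed smooth function of compact support, and all translated by $x$. Normal ordering in the $d_i$ expresses $O_x$ as its ideal-gas expectation plus finitely many terms. Each term has a smeared annihilator $d(v_x)$ on the right or its adjoint on the left, and its other factors are bounded. Averaging over $x$ removes the off-diagonal momenta, so $\ell^{-1}\int dx\,\|d(v_x)\psi\|^2\lesssim\av\cN/\ell$. Thus
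\begin{equation}
\frac1\ell\int_0^\ell dx\,\big|\av{O_x}-\av{O_x}_{\rm ideal}\big|\lesssim(\tau/N)^{1/4}\lesssim N^{-1/6}.
\end{equation}
All spatially averaged equal-time correlations converge to those of free fermions.

\medskip\noindent\emph{The ring cavity at $M=0$.}
This remaining case is the sector diagonalized in Ref.~\cite{Colella}. Here $Z=0$, so the polarization mechanism is unavailable. At fixed $g>0$, Eq.~\eqref{lower} with $\Lambda=\sqrt N$ and Eq.~\eqref{upper} with $s=N^{1/2+3\delta}$ give
\begin{equation}
[2-o(1)]\sqrt{gD}\le E-E_0\lesssim N^{1/2+3\delta}
\end{equation}
for every small $\delta>0$. The two geometries thus have different energy exponents at zero magnetization, $1/3$ and $1/2$. The three bounds above still hold in terms of $\tau\le N^{1/2+o(1)}$, so this sector has no SF or extensive order either.

\section{Concluding remarks}\label{sec:end}

We have obtained the leading correction to the ground-state energy of the repulsive model of Ref.~\cite{Colella}, from $g\gg1/N$ up to polynomially large couplings. The gas is locally ideal throughout. Its collective state changes at $g_c\asymp N^{-1/3}$, from the RPA regime to a weakly polarized, nearly dark state whose energy no longer depends on $g$.

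Eliminating the photons requires $gN$ to be small compared with the cavity detuning $\Delta_c$. For the ring cavity at $k_L=2k_F$ one has $g_c\approx1.6\,E_FN^{-1/3}$, so the dark regime needs $\Delta_c\gg1.6\,E_FN^{2/3}$. For $N=10^3$ this is $160\,E_F$, compatible with the kHz Fermi energies and $10$--$30$~MHz detunings quoted in Ref.~\cite{Colella}. Zeeman and differential light shifts, which the model omits, couple directly to the polarization. We estimate that they must be compensated to better than $z_*/\chi\sim E_FN^{-1/3}$.

Our statements are asymptotic in $N$ and concern the ground state of Eq.~\eqref{H} for $g\ge0$. We have not treated $g<0$, finite temperature, or photon losses. Also left open are the linear cavity at $k_L=k_F$, where $\chi_2/N$ diverges, and the sharp coefficient for the unpolarized ring at fixed $g$.

\end{document}
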